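# Traces and timers: a short proof of the complexity classification of metric temporal DL-Lite with interval-rigid names

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thost classified the complexity of satisfiability in metric temporal extensions of DL-Lite with rigid and interval-rigid names. We give a short proof of the whole classification that uses no earlier theorem about description logics. All upper bounds come from one translation into propositional temporal logic. All lower bounds come from one propositional formula, in which the operator "N steps later" is implemented in different ways. The proof also repairs the original treatment of interval-rigid roles.

## 1. The theorem

### Definitions

A *role* is a role name $P$ or its inverse $P^-$. The *basic concepts* are $\top$, concept names, and $\exists R$ for roles $R$. *Concepts* are built from them with $\bigcirc$ (next), $\bigcirc^-$ (previous), $\mathsf U^I$ and $\mathsf S^I$. Here $I$ is $[a,b]$ or $[a,\infty)$, with $a,b\in\mathbb N$ in binary.

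*Axioms* are assertions $C(a)$ and $R(a,b)$, and concept inclusions (CIs)
$$C_1\sqcap\dots\sqcap C_m\sqsubseteq C_{m+1}\sqcup\dots\sqcup C_{m+n}.$$
The dialect *bool* has no restrictions, *horn* requires $n\le1$, *krom* requires $m+n\le2$, and *core* requires both. Outside bool, the only temporal operators in concepts are $\bigcirc$ and $\bigcirc^-$.

Formulas of $\mathrm{LTL}^{\rm bin}_c$ combine axioms of dialect $c$ with Boolean and temporal operators. The *qualitative* logic $\mathrm{LTL}_c$ allows only $I=[0,\infty)$. The logics $c\text{-LTL}^{\rm bin}$ and $c\text{-LTL}$ are the respective fragments without temporal operators in concepts.

Time is $\mathbb Z$. The domain is constant, and individual names denote fixed, distinct elements. We write $X(t)$ for the extension of $X$ at time $t$. The concept $\exists R$ denotes the domain of $R$. As usual, $\alpha\,\mathsf U^I\beta$ holds at $t$ if $\beta$ holds at some $t'\in t+I$ and $\alpha$ holds throughout $[t,t')$. The operator $\mathsf S^I$ is its mirror image. We write $\Box$ for "at all times", and $\Box_F,\Diamond_F$ for the future modalities. Formulas are evaluated at time 0.

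A concept or role name $X$ is *flexible* unless it is declared to be one of the following.

- *Rigid:* $X(t)$ does not depend on $t$.
- *Interval-rigid*, or *$k$-rigid*, with $k\ge2$ in binary: every member of $X(t)$ belongs to $X$ throughout some $k$ consecutive times that include $t$.

A formula has *global CIs* if it is $\Box\mathcal T\wedge\Phi'$, where $\mathcal T$ is a conjunction of CIs and $\Phi'$ contains no CI.

The main result of [12] is its Table 1, which we restate.

**Theorem.** *Satisfiability is complete for the following classes.*

| Row | Logic | Flexible names only | Rigid names | Rigid and interval-rigid names | The same, with global CIs |
|---|---|---|---|---|---|
| 1 | $\mathrm{LTL}^{\rm bin}_{\rm bool}$ | 2ExpSpace | 2ExpSpace | 2ExpSpace | ExpSpace |
| 2 | $\mathrm{LTL}^{\rm bin}_{\rm krom/horn}$ | ExpSpace | ExpSpace | ExpSpace | ExpSpace |
| 3 | $\mathrm{LTL}_{\rm horn/bool}$ | ExpSpace | ExpSpace | ExpSpace | PSpace |
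| 4 | $\mathrm{LTL}_{\rm krom}$ | PSpace | PSpace | ExpSpace | PSpace |
| 5 | $\text{bool-LTL}^{\rm bin}$ | ExpSpace | ExpSpace | ExpSpace | ExpSpace |
| 6 | horn/bool-LTL | PSpace | NExpTime | ExpSpace | PSpace |
| 7 | krom-LTL | PSpace | PSpace | ExpSpace | PSpace |

*The lower bounds in the last two columns need no rigid names. ExpSpace-hardness holds already for core-LTL with 2-rigid concept names and no roles.*

### Previous proofs

The only proof of the whole classification that I know is Thost's [12]. It imports or adapts the following results:

- the upper bounds for temporal $\mathcal{ALC}$ with interval-rigid concepts, by Baader et al. [4];
- the 2ExpSpace lower bound for metric temporal $\mathcal{ALC}$, by Gutiérrez-Basulto, Jung and Ozaki [7];
- the Horn lower bound and the Krom upper bound of Artale et al. [2];
- the translation of global CIs of Artale et al. [3];
- the PSpace and NExpTime arguments for $\mathcal{EL}$, by Borgwardt and Thost [6];
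- the propositional lower bounds [1, 11].

To these it adds a role elimination, a translation into $\mathcal{ALC}$, a quasimodel construction with a periodicity argument, and two successive simulations by 2-rigid names.

### What is new

The contribution is the proof. It replaces all of the above by means of three simplifications.

1. **One translation.** A name is $k$-rigid exactly when it is the union of $k$ consecutive time shifts of an unconstrained name. Unions commute with taking the domain of a role. Hence one lemma removes roles and both kinds of rigidity, with no detour through $\mathcal{ALC}$. The corresponding reduction in [12] is unsound (Section 5).
2. **One hardness reduction.** Each lower bound beyond the propositional ones needs only a *timer* of a few lines.
3. **One gadget.** A one-line formula replaces both simulations by 2-rigid names, together with their clock axioms.

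Several ingredients are borrowed. Sets of types come from [14], and breakpoints from [9]. Replacing roles by their domains and ranges, and shifting traces, come from [2, 3]. Guessing rigid types and storing addresses in rigid names come from [5, 6]. Domain elements carry information between rows of a tiling in [2, 8]. Using a 2-rigid name to choose a neighbouring time point, with three copies in rotation, comes from [4, 12].

## 2. Standard tools

LTL means propositional temporal logic with past operators over $\mathbb Z$. A *trace* is a $\mathbb Z$-indexed sequence of valuations. The size of an LTL formula is its number of distinct subformulas.

**Tableaux** [11, 13]. Take a subformula-closed set of $s$ LTL formulas. The vertices of its *tableau* are the truth assignments to the set that respect the Boolean connectives. There is an edge $u\to v$ if the laws
$$u(\bigcirc\alpha)=v(\alpha),\qquad u(\alpha\mathsf U\beta)=u(\beta)\vee\bigl(u(\alpha)\wedge v(\alpha\mathsf U\beta)\bigr)$$
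and their mirror images hold. Each $\alpha\mathsf U\beta$ has a *future target*: the set of vertices where $\beta$ is true or $\alpha\mathsf U\beta$ is false. Each $\alpha\mathsf S\beta$ likewise has a *past target*.

A bi-infinite path is *fair* if it meets every future target arbitrarily late and every past target arbitrarily early. The fair paths are exactly the sequences of truth values that arise along traces.

To find a fair path through a vertex, guess in each direction a path to a cycle that meets the relevant targets. By Savitch's theorem, LTL satisfiability is therefore in PSpace. The same search works in any graph with polynomially many targets whose vertices have polynomial length and whose vertices, edges and targets are recognisable in polynomial space.

**Unfolding.** Metric operators can be removed at exponential cost. Use $\alpha\mathsf U^{[0,0]}\beta\equiv\beta$, the equivalences
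$$\begin{aligned}
\alpha\mathsf U^{[a,b]}\beta&\equiv\alpha\wedge\bigcirc(\alpha\mathsf U^{[a-1,b-1]}\beta)&&(0<a\le b\le\infty),\\
\alpha\mathsf U^{[0,b]}\beta&\equiv\beta\vee\bigl(\alpha\wedge\bigcirc(\alpha\mathsf U^{[0,b-1]}\beta)\bigr)&&(0<b<\infty),
\end{aligned}$$
and their mirror images.

**Majority** [10]. A set of bit vectors that is closed under coordinatewise majority of three vectors is the solution set of a 2-CNF.

## 3. Upper bounds

### 3.1 The translation

A name $X$ is $k$-rigid if and only if there is an $X'$ with
$$X(t)=X'(t)\cup X'(t-1)\cup\dots\cup X'(t-k+1)\quad\text{for all }t.\tag{1}$$
"If" is immediate. For "only if", take $X'(t)=X(t)\cap\dots\cap X(t+k-1)$. We say that $X'$ *generates* $X$. A flexible or rigid name is its own generator. Since projections commute with unions, **if $P'$ generates $P$, then the domain and range of $P'$ generate the domain and range of $P$.**

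For each name $X$ we define an LTL formula $\rho_X(p,p')$ of polynomial size, such that $\Box\rho_X$ describes how membership $p$ in $X$ relates to membership $p'$ in its generator.

- For flexible $X$, it is $p\leftrightarrow p'$.
- For rigid $X$, it is $(p\leftrightarrow p')\wedge(p\leftrightarrow\bigcirc p)$.
- For $k$-rigid $X$, it uses a fresh binary counter $c\in[0,k]$. It says that $c(t)=k$ if $p'$ holds at $t$, that $c(t)=\max(c(t-1)-1,0)$ otherwise, and that $p$ holds iff $c>0$. Thus $p$ holds at $t$ iff $p'$ holds somewhere in $(t-k,t]$.

Fix an input $\Phi$. We may assume that it mentions an individual. For each basic concept $B\ne\top$ over its names, take propositional variables $B$ and $B'$. Let $\theta$ be the conjunction of the formulas $\rho_X(B,B')$, where $X$ is the name in $B$. An *element trace* is a trace satisfying $\Box\theta$. After unfolding, every concept is an LTL formula over these variables.

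The *tests* are the following formulas:

- $(\exists R)'$, for each role $R$ over the names of $\Phi$;
- for each CI $\gamma$ of $\Phi$, its violation $\bar\gamma=C_1\wedge\dots\wedge C_m\wedge\neg C_{m+1}\wedge\dots\wedge\neg C_{m+n}$.

For each test $\tau$, take a variable $e_\tau$, meaning "some element satisfies $\tau$ now". For each individual $a$, take a private copy of the variables of $\theta$, and write $\alpha_a$ for the corresponding copy of a formula $\alpha$. Finally take variables $P_{ab},P'_{ab}$ for all role names $P$ and individuals $a,b$. Let $\Psi$ be the conjunction of the following, for all $a,b,P,\tau$:

1. $\Phi$, unfolded, with each CI $\gamma$ replaced by $\neg e_{\bar\gamma}$, each $C(a)$ by $C_a$, and each $P(a,b)$ or $P^-(b,a)$ by $P_{ab}$;
2. $\Box\theta_a$ and $\Box(\tau_a\to e_\tau)$;
3. $\Box\rho_P(P_{ab},P'_{ab})$ and $\Box\bigl(P'_{ab}\to(\exists P)'_a\wedge(\exists P^-)'_b\bigr)$;
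4. $\Box(e_{(\exists P)'}\leftrightarrow e_{(\exists P^-)'})$.

**Lemma 1.** *$\Phi$ is satisfiable iff there are a trace $w\models\Psi$ and a set $W$ of element traces such that, for all $t$ and $\tau$,*
$$e_\tau\text{ holds at }t\text{ in }w\iff\text{some member of }W\text{ satisfies }\tau\text{ at }t.\tag{2}$$

*Proof.* Given a model, choose generators for all names. Read $(\exists P)'$ and $(\exists P^-)'$ as the domain and range of $P'$, and give the other variables their intended values. Let $W$ consist of the traces of all elements. The observation after (1) gives $\Box\theta$, and the other conditions are immediate.

Conversely, take as domain the disjoint union of $W$ and the individuals. Each individual $a$ has an element trace, read from its variables in $w$. By item 2, equivalence (2) remains true with the whole domain in place of $W$. Interpret concept names as the traces prescribe.

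Put $(d,d')$ in $P'(t)$ when $d$ satisfies $(\exists P)'$ and $d'$ satisfies $(\exists P^-)'$ at $t$, with one exception: a pair $(a,b)$ of individuals is included iff $P'_{ab}$ holds at $t$.

If $d$ satisfies $(\exists P)'$ at $t$, then item 4 and (2) give it a partner in $W$, and the exception does not apply to that pair. The same holds for $(\exists P^-)'$. Together with item 3, this shows that $P'(t)$ has exactly the prescribed domain and range.

Let $P$ be generated by $P'$. If $P$ is declared rigid, all the data defining $P'$ are constant in time, so $P$ is rigid. By the formulas $\rho$, all other declarations are respected too, and $\exists P$, $\exists P^-$ and $P(a,b)$ have their prescribed values. Hence so do all concepts and assertions. A CI $\gamma$ fails at $t$ iff some element satisfies $\bar\gamma$ at $t$, that is, iff $e_{\bar\gamma}$ holds. Item 1 now gives $\Phi$. ∎

The size of $\Psi$ is at most exponential, and it is polynomial if $\Phi$ is qualitative. Let $s$ be the number of subformulas of $\theta$ and the tests. It is at most exponential, and it is polynomial in rows 2–7, where concepts contain no metric operators.

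### 3.2 The general case

Let $G$ be the tableau of these $s$ formulas, restricted to the vertices where $\theta$ is true. Its fair paths correspond to the element traces. Condition (2) depends only on the sets $T_t$ of vertices that members of $W$ occupy at time $t$.

**Lemma 2.** *A sequence $(T_t)$ of vertex sets arises from a set of fair paths iff both of the following hold.*

- *(a) Every $v\in T_t$ has a successor in $T_{t+1}$ and a predecessor in $T_{t-1}$.*
- *(b) From every $v\in T_t$, each future target is reachable by a path through $T_t,T_{t+1},\dots$, and each past target by a backward path through $T_t,T_{t-1},\dots$.*

*These conditions are expressible by an LTL formula $\Sigma$ of size $2^{O(s)}$, using variables $x_v$ for "$v\in T_t$" and auxiliary variables.*

*Proof.* Necessity is clear. For sufficiency, extend any $v\in T_t$ forwards by visiting the future targets in rotation, using (b), with single steps from (a) in between. Do the same backwards. This gives a fair path through $v$ that stays inside the sets. Take all these paths.

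Condition (a) is the conjunction over all $v$ of
$$\Box\Bigl(x_v\to\bigcirc\bigvee_{v\to u}x_u\ \wedge\ \bigcirc^-\bigvee_{u\to v}x_u\Bigr).$$
For a future target $F$, take fresh variables $z$ ("deadline") and $y_v$ ("$v$ is marked"). Require $\Box\Diamond_Fz$ and, at all times,
$$y_v\to x_v,\qquad z\wedge x_v\to y_v,\qquad\text{and, for }v\notin F,\quad y_v\to\bigcirc\Bigl(\neg z\wedge\bigvee_{v\to u}y_u\Bigr).$$

Suppose these formulas hold. From $v\in T_t$, walk by (a) to a deadline, where the current vertex is marked. Then follow marked successors. The walk must reach $F$ before the next deadline.

Conversely, suppose (b) holds. Put the first deadline at time 0. Given a deadline $t$, mark one finite path to $F$ from each of the finitely many vertices of $T_t$. Put the next deadline after all these paths have ended. This satisfies the formulas.

Past targets are treated symmetrically. ∎

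By Lemmas 1 and 2, $\Phi$ is satisfiable iff the LTL formula
$$\Psi\wedge\Sigma\wedge\bigwedge_\tau\Box\Bigl(e_\tau\leftrightarrow\bigvee_{v(\tau)=1}x_v\Bigr)$$
is satisfiable. Its size is $|\Psi|+2^{O(s)}$. This gives **2ExpSpace in row 1 and ExpSpace in all other rows**.

### 3.3 Global CIs

Here one trace per test suffices. For each test $\tau$, take a fresh individual $b_\tau$. Extend $\Psi$ by item 2 for these individuals, and by
$$\Box(e_\tau\leftrightarrow\bigcirc e_\tau)\wedge(e_\tau\to\tau_{b_\tau})\qquad\text{for every }\tau.$$
If the extended formula has a model, then the set $W$ of all time shifts of the traces of the $b_\tau$ satisfies (2). So $\Phi$ is satisfiable.

Conversely, take $w$ and $W\ne\emptyset$ from a model of $\Phi$. Close $W$ under time shifts, and make each $e_\tau$ always true if it was ever true. This preserves (2) and items 2–4. It preserves item 1 because, with global CIs, every $e_{\bar\gamma}$ is always false. Now give $b_\tau$ a trace from $W$, choosing one that satisfies $\tau$ at time 0 if there is one. This satisfies the extended formula.

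The extended formula has at most exponential size, and polynomial size for qualitative $\Phi$. This gives **the last column**.

### 3.4 The remaining cases

It remains to treat rows 4, 6 and 7 without interval-rigid names. View a vertex of $G$ as the bit vector of its values on $\top$, the variables, and the formulas beginning with $\bigcirc$ or $\bigcirc^-$. Now $\theta$ only equates coordinates, and there are no targets. Moreover, $u\to v$ is an edge iff $\pi(u)=\pi'(v)$, for two fixed coordinate projections $\pi,\pi'$. So the conditions of Lemma 2 become
$$\pi(T_t)=\pi'(T_{t+1})\quad\text{for all }t.\tag{3}$$

**Rows 4 and 7.** Close each $T_t$ under majority. This preserves (3), because majority commutes with projections. It also preserves (2): a Krom test is a conjunction of at most two literals, and if the majority of three vectors satisfies both, then so does one of the three.

So each $T_t$ may be given by a 2-CNF, which has polynomial size. Search for a fair path of pairs $(v,T)$, with $v$ in the tableau of $\Psi$ and $T$ given by a 2-CNF, such that $\Psi$ is true at time 0. Check (2) on vertices and (3) on edges by enumerating bit vectors. This gives **PSpace**.

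**Row 6.** Concepts have no temporal operators, so we may take $\pi=\pi'$ to be the projection onto the basic concepts with rigid names. Then (3) says that $\pi(T_t)$ is a fixed set $K$. Guess $K$.

Call a valuation of the $e_\tau$ *admissible* if some $T$ with $\pi(T)=K$ realises exactly the tests with $e_\tau$ true. It suffices to try the largest candidate: all vertices $v$ with $\pi(v)\in K$ that satisfy no test with $e_\tau$ false. Now search the tableau of $\Psi$, restricted to admissible valuations.

The guess and the search take exponential time, which gives **NExpTime**. Without rigid names, $K$ has at most one member, and the procedure runs in **PSpace**.

## 4. Lower bounds

We use propositional variables freely, as abbreviations for assertions $A(o)$ with fresh flexible names $A$ and a fixed individual $o$.

### 4.1 One formula

Consider a deterministic Turing machine with a single tape of $N$ cells. The state is recorded in the symbol under the head, and halting configurations repeat. The initial tape is a word $\sigma_0\dots\sigma_{\ell-1}$, containing the input and the head, followed by an arbitrary word in $\{0,1\}^{N-\ell}$. The head never visits the first or last cell. We ask whether the machine accepts for some choice of that word.

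Every problem in PSpace, ExpSpace or 2ExpSpace has this form for any $N$ that is at least $n$, $2^n$ or $2^{2^n}$, respectively. Here $n$ is a suitable polynomial in the input length, and the machine treats 0 and 1 as blanks. Every problem in NExpTime has this form with $N=2^n$ and a machine that halts in fewer than $N$ steps. In that case the arbitrary word is the certificate.

Write the successive configurations as one sequence $c_0c_1\dots$, and put $c_t=0$ for $t<0$. Since the head avoids the border cells, the machine's local rule $f$ satisfies
$$c_{t+N}=f(c_{t-1},c_t,c_{t+1})\qquad(t\ge0).\tag{4}$$

Take a variable $p_a$ for each symbol $a$, and one further variable $j$. Let $\mathit{acc}$ be the disjunction of the $p_a$ whose symbol carries an accepting state. Let $\chi$ be the conjunction of
$$\begin{gathered}
\Box(\text{exactly one }p_a\text{ holds})\ \wedge\ \bigcirc^-p_0\ \wedge\ \bigwedge_{i<\ell}\bigcirc^ip_{\sigma_i},\\
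\bigcirc^Nj\ \wedge\ \bigcirc^\ell\bigl((p_0\vee p_1)\ \mathsf U\ \bigcirc\Box_F\neg j\bigr),\\
\Bigl(\bigwedge_{a,b,c}\bigl(\bigcirc^-p_a\wedge p_b\wedge\bigcirc p_c\to\bigcirc^Np_{f(a,b,c)}\bigr)\Bigr)\ \mathsf U\ \mathit{acc}.
\end{gathered}$$

Then **$\chi$ is satisfiable iff the machine accepts for some choice of the word.** Indeed, $j$ holds at time $N$, so the first two lines put an initial configuration on $[0,N)$. By (4) and induction, the third line makes the trace follow the computation up to an accepting symbol.

Conversely, an accepting computation satisfies $\chi$ if $j$ holds only at $N$. This *intended trace* needs the subformulas $\bigcirc^Nq$ only at times in $[0,t^*]$, where $t^*$ is the position of the first accepting symbol. In the NExpTime case, $t^*<N^2$.

For polynomial $N$, write $\bigcirc^N$ out. For $N=2^n$, write $\bigcirc^Nq$ as $\top\,\mathsf U^{[N,N]}q$. No CIs are needed, so in every column we get **PSpace-hardness in all rows, and ExpSpace-hardness in rows 1, 2 and 5**.

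### 4.2 Timers

An *$N$-timer* is a formula with distinguished concept names $\mathit{Start}$ and $\mathit{End}$ and the following properties.

- **(T1)** In every model, $\mathit{Start}(t)\subseteq\mathit{End}(t+N)$ for all $t\ge0$.
- **(T2)** For every finite $V\subseteq\mathbb N$, there is a model with domain $\mathbb Z$ and $o=0$ in which $\mathit{Start}$ is nonempty exactly at the times in $V$, and $\mathit{End}$ exactly at the times in $V+N$.

A *bounded* timer need satisfy (T2) only for $V\subseteq[0,N^2)$.

**Lemma 3.** *Given an $N$-timer, the operators $\bigcirc^N$ can be eliminated from $\chi$, preserving satisfiability, using copies of the timer and core-LTL formulas of polynomial total size. In the NExpTime case a bounded timer suffices.*

*Proof.* For each variable $q$, add a copy of the timer with fresh concept names, and add
$$\Box\bigl(q\vee(\mathit{End}_q\sqsubseteq\bot)\bigr).$$
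Replace $\bigcirc^Nq$ by $\neg(\mathit{Start}_q\sqsubseteq\bot)$.

By (T1), the replacement implies $\bigcirc^Nq$ at all times $t\ge0$. In $\chi$, the formula $\bigcirc^Nq$ occurs only positively and is evaluated only at such times. So every model of the new formula satisfies $\chi$.

Conversely, take the intended trace and apply (T2) to the sets
$$V_q=\{t\in[0,t^*]:q\text{ holds at }t+N\}.$$
The resulting models share a domain and use disjoint concept names. Together with the trace, they form a model of the new formula. ∎

It remains to build four timers of size polynomial in $n$. In each proof of (T2), an element $t\in V$ is in $\mathit{Start}$ only at time $t$, and the other elements are never in $\mathit{Start}$. An element *spells* a number with bits $h_i$ if it belongs to all the names $X_i^{h_i}$.

### 4.3 Horn CIs with next

Let $N=2^n$. For $i<n$, abbreviate $X_0^1\sqcap\dots\sqcap X_{i-1}^1\sqcap X_i^0$ by $K_i$. Impose at all times, for $h<i<h'$ and $b\in\{0,1\}$, each of the following CIs whose indices lie in $[0,n)$:
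$$\begin{gathered}
\mathit{Start}\sqsubseteq X_i^0,\qquad X_0^1\sqcap\dots\sqcap X_{n-1}^1\sqsubseteq\bigcirc\mathit{End},\\
K_i\sqsubseteq\bigcirc X_h^0,\qquad K_i\sqsubseteq\bigcirc X_i^1,\qquad K_i\sqcap X_{h'}^b\sqsubseteq\bigcirc X_{h'}^b.
\end{gathered}$$
The second line is binary incrementation. So an element of $\mathit{Start}(t)$ spells $r$ at time $t+r$ for $0\le r<N$, and it lies in $\mathit{End}(t+N)$. This is (T1). Giving each element $t\in V$ exactly these memberships proves (T2).

Hence **$\mathrm{LTL}_{\rm horn}$ is ExpSpace-hard** with flexible names only. This settles row 3.

### 4.4 Core CIs with 2-rigid names

Let $C$ be a concept name. Let each of $D,D'$ be a concept name, a complemented concept name, or $\bot$. We read $H\sqsubseteq\neg A$ as the core CI $H\sqcap A\sqsubseteq\bot$.

**Lemma 4.** *Let $H_0,H_1,H_2$ be fresh 2-rigid concept names. An interpretation satisfies*
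$$C(t)\subseteq D(t-1)\cup D'(t+1)\quad\text{for all }t\tag{5}$$
*iff the $H_i$ can be interpreted so that it satisfies the core-LTL formula*
$$\Box\bigvee_{i=0}^2\Bigl(\bigcirc^-(H_i\sqsubseteq D)\ \wedge\ (C\sqsubseteq H_i)\ \wedge\ \bigcirc(H_i\sqsubseteq D')\Bigr).$$

*Proof.* Suppose disjunct $i$ holds at $t$. An element of $C(t)$ lies in $H_i(t)$, and by 2-rigidity also in $H_i(t-1)$ or $H_i(t+1)$. This gives (5).

Conversely, for each $t$ and $d\in C(t)$, choose a neighbour $t'=t\pm1$ that witnesses (5). Put $d$ in $H_{t\bmod3}$ at times $t$ and $t'$. The resulting names are 2-rigid. The windows $\{t-1,t,t+1\}$ that use the same name are disjoint, so disjunct $t\bmod3$ holds at $t$. ∎

Write (5) as $C\sqsubseteq\bigcirc^-D\sqcup\bigcirc D'$. By naming partial conjunctions, split the CIs of Section 4.3 into the forms $A\sqsubseteq F$, $A\sqsubseteq\bigcirc F$ and $A\sqcap B\sqsubseteq F$. The first is core, and the second is an instance of (5). Replace the third by three instances of (5), with fresh $Y,Z$:
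$$B\sqsubseteq\bigcirc^-Y,\qquad A\sqsubseteq\bigcirc^-\neg Y\sqcup\bigcirc Z,\qquad Z\sqsubseteq\bigcirc^-F.$$
Together they imply $A\sqcap B\sqsubseteq F$. Conversely, if that CI always holds, they hold with $Y=\bigcirc B$ and $Z=\bigcirc^-F$.

Lemma 4 now yields a $2^n$-timer in core-LTL. Hence **core-LTL with 2-rigid concept names is ExpSpace-hard**. This gives the ExpSpace entries of rows 4, 6 and 7.

### 4.5 Boolean CIs with metric operators

Let $m=2^n$ and $N=m2^m$. By naming subformulas, Boolean CIs can require any propositional metric formula to hold of every element at all times. Write $\bigcirc^m\alpha$ for $\top\mathsf U^{[m,m]}\alpha$, and $\Box^I\alpha$ for $\neg(\top\mathsf U^I\neg\alpha)$.

Use names $M$ (block marker), $B$ (bit) and $K$ (carry), and let $Z$ abbreviate $M\wedge\Box^{[0,m-1]}\neg B$. With $\oplus$ for exclusive or, require
$$\begin{gathered}
M\to\bigl(\bigcirc^mM\wedge\Box^{[1,m-1]}\neg M\bigr),\qquad K\leftrightarrow\bigl(M\vee\bigcirc^-(K\wedge B)\bigr),\\
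\bigcirc^mB\leftrightarrow(B\oplus K),\qquad \mathit{Start}\to Z\wedge\bigcirc\bigl(\neg Z\ \mathsf U\ (Z\wedge\mathit{End})\bigr).
\end{gathered}$$

From a start at time $t$ onwards, $M$ cuts time into blocks of length $m$. In each block, $B$ spells a number, least significant bit first. The first number is 0, and each later block adds 1 modulo $2^m$. So $Z$ next holds at $t+N$, which gives (T1).

For (T2), give every element $t$ the periodic counter with a zero block starting at time $t$. Put it in $\mathit{End}$ only at time $t+N$, and only if $t\in V$.

Hence **$\mathrm{LTL}^{\rm bin}_{\rm bool}$ is 2ExpSpace-hard** with flexible names only. This settles row 1.

### 4.6 Horn CIs with rigid names

Let $N=2^n$. Use two propositional counters $x,y$ of $2n+1$ bits. They start at time 0 with values $0$ and $N$, increase by one at each step, and stop at their maximum $2N^2-1$. Thus $y(t)=x(t+N)$ for $t\ge0$.

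Take rigid names $X_i^b$ and flexible names $G_i$. Require at all times, for all $i\le2n$ and $b\in\{0,1\}$,
$$\begin{gathered}
(y_i=b)\to(\mathit{Start}\sqsubseteq X_i^b),\qquad(x_i=b)\to(X_i^b\sqsubseteq G_i),\\
G_0\sqcap\dots\sqcap G_{2n}\sqsubseteq\mathit{End}.
\end{gathered}$$
For $t\ge0$, an element of $\mathit{Start}(t)$ spells $y(t)$ at all times. At time $t+N$ it therefore lies in every $G_i$, and so in $\mathit{End}$. This is (T1).

For $V\subseteq[0,N^2)$, put each $t\in V$ in exactly the names $X_i^b$ that spell $t+N$, and put the other elements in none. Keep both counters at their maximum at negative times. Make the $G_i$ and $\mathit{End}$ as small as the CIs allow. Since $t+N<2N^2-1$, the counter $x$ equals $t+N$ only at time $t+N$. This proves bounded (T2).

Hence **horn-LTL with rigid concept names is NExpTime-hard**. This was the last entry, and the theorem is proved. ∎

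## 5. Two remarks on the original paper

Neither remark is used above.

**Interval-rigid roles.** The reduction behind [12, Lemma 1] replaces a $k$-rigid role by a flexible role with $k$-rigid domain and range, plus conditions on role assertions. This does not preserve unsatisfiability. For 2-rigid $P$, consider
$$\bigcirc^-\neg(\exists P(a))\ \wedge\ \exists P(a)\ \wedge\ (\exists P^-\sqcap\bigcirc\exists P^-\sqsubseteq\bot).$$
It is unsatisfiable: the edge leaving $a$ at time 0 must persist to time 1, and its endpoint violates the CI. Yet it is satisfied by the flexible role with
$$P(-1)=\{(b,d)\},\quad P(0)=\{(a,d),(b,d)\},\quad P(1)=\{(a,e),(c,e)\},\quad P(2)=\{(c,e)\}$$
and no other edges. This role has 2-rigid domain and range. Our Lemma 1 avoids the problem by matching the domain and range of the generator.

**Natural-number time.** The logics of [12] are defined over $\mathbb Z$, but its introduction remarks that the results also hold over $\mathbb N$. Take $\bigcirc^-\alpha$ to be false at the first time point.

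For the first three columns, our proofs carry over. In the upper bounds, paths start at a vertex where each $\bigcirc^-\alpha$ is false and each $\alpha\mathsf S\beta$ agrees with $\beta$. Past targets are dropped, and generators are empty before time 0. In the lower bounds, call the first time point $-1$, evaluate the constructed formula at 0, and impose the constraints under $\Box$ from time 0 on. The "exactly one" constraint is also imposed at $-1$.

The last column uses shifts in both directions, and it does not carry over unless PSpace = ExpSpace, which the space hierarchy theorem excludes. In fact, over $\mathbb N$, $\mathrm{LTL}_{\rm bool}$ with global CIs is ExpSpace-hard.

To see this, let $c_0c_1\dots$ be the computation in Section 4.1, with $N=2^n$ and the arbitrary word all zeros. With a binary counter started at the first time point, global CIs define names $I_a$ that hold exactly when $t\le N$ and $c_t=a$. Take a role $P_a$ for each symbol, and a mirror image of the timer of Section 4.3 for each triple of symbols. Require globally
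$$\exists P_a^-\sqsubseteq I_a\sqcup\bigsqcup_{f(b,c,d)=a}\mathit{Start}_{bcd},\qquad \mathit{End}_{bcd}\sqsubseteq\bigcirc^-\exists P_b\sqcap\exists P_c\sqcap\bigcirc\exists P_d.$$
By (4) and induction on $t$, $P_a(t)\ne\emptyset$ implies $c_t=a$. Conversely, these CIs have a model with domain $\mathbb N$: at time $t$, every element has a $P_{c_t}$-edge to element $t$, which starts the appropriate timer if $t>N$. So adding $\Diamond_F\bigvee_{a\text{ accepting}}\exists P_a(o)$ gives a formula that is satisfiable iff the machine accepts.
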